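\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Jbr}[1]{\left\langle #1 \right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\d{\partial}

\begin{document}
\title[Sharp dynamical ionization bound for 2D-SP]
{Sharp dynamical ionization bound and lifetime of negative ions for the
Schr\"odinger-Poisson system in the two-dimensional whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repulsive Schr\"odinger-Poisson system in the plane with a localized background of total charge $Z$, without the neutrality condition. For every solution of finite energy, with no smallness or symmetry assumption, the mass in any bounded region is at most $Z$ in the long-time average. The constant is optimal: an orbit is precompact in $L^2$ if and only if its mass does not exceed $Z$. We also show that an excess charge $q$ can stay bound for a time at most $\exp\exp(C/q)$, and we construct solutions which keep it for a time $\exp\exp(c/q)$. The main tool is a virial inequality with exponential weights transported by a flow adapted to the solution.
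\end{abstract}
\maketitle

\section{Introduction}
This article concerns the large-time behavior of solutions to
\begin{equation}\label{eq:SP}\tag{SP}
\left\{
\begin{aligned}
&i\d_t u+\tfrac12\Delta u=\lambda Pu,\quad (t,x)\in\R^{1+2},\\
&-\Delta P=|u|^2-b,\qquad u(0,x)=u_0(x),
\end{aligned}
\right.
\end{equation}
in the repulsive case $\lambda>0$. The background $b$ is a real, bounded and compactly supported function. We put
\[
M=\int_{\R^2}|u_0|^2\,dx,\qquad Z=\int_{\R^2}b\,dx,
\]
and assume $Z\ge0$. One may think of a planar atom or molecule with nuclear charge $Z$ and electronic charge $M$.

The early work on the planar system \cite{AN,JW,Zh} imposed the neutrality condition $M=Z$ in order to solve the Poisson equation. Masaki \cite{Ma1} removed this condition by normalizing the potential at the origin, and later proved global well-posedness in the energy space for $b=0$ \cite{Ma2}. We adopt his normalization. Multiplying $|u|^2$ and $b$ by a constant, we may take $\lambda=2\pi$. Then \eqref{eq:SP} reads
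\begin{equation}\label{eq:SP2}\tag{$\mathrm{SP}'$}
i\d_tu+\tfrac12\Delta u=Vu,\qquad
V(t,x)=-\int_{\R^2}\log\frac{|x-y|}{|y|}\,\big(|u(t,y)|^2-b(y)\big)\,dy .
\end{equation}

Once non-neutral states are admitted, one wants to know whether they persist. For $b=0$, dispersive estimates were derived by Dolbeault and Rein \cite{DR}. With a background, the question is how much charge can remain bound as $t\to\infty$. This is the dynamical form of the ionization problem, whose stationary form is treated in \cite{BL,Li}. Lenzmann and Lewin \cite{LL}, developing a method of Tao \cite{Ta}, studied it for the Hartree equation in $\R^3$ with a point nucleus. They bounded the time average of the mass in a fixed ball by $4Z$, and by $2Z$ for radial solutions, whereas stationary states exist only up to about $1.21Z$. To our knowledge, the optimal constant has not been found for that model or for the planar one. We find it here for the planar system: it is $Z$.

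The usual virial argument stops short of this value. For a point nucleus in the plane, the virial of the forces acting on a bound mass $m$ is $m^2/2-Zm$, which only excludes $m>2Z$. This reflects the fact that a thin ring of charge $2Z$ around the nucleus feels no net force. Our argument rests on a quantum effect instead. Outside an ion with excess charge $q>0$, the potential behaves like $-q\log|x|$, so a state of any energy eventually tunnels out. For a static potential this is a statement about the absence of eigenvalues. Here the potential depends on time through an arbitrary large solution, and the charge cloud may make repeated excursions to arbitrarily large distances.

\smallbreak
We fix some notation. We write $\Jbr{x}=(1+|x|^2)^{1/2}$ and $B_R=\{|x|\le R\}$, and $\norm{\cdot}$ is the $L^2$ norm. The energy space and the energy are
\begin{gather*}
\mathcal H=\{u\in H^1(\R^2);\ (\log\Jbr{x})^{1/2}u\in L^2\},\\
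\mathcal E(u)=\tfrac12\norm{\nabla u}^2+\tfrac12D(|u|^2-b),\qquad
D(f)=-\iint\log|x-y|\,f(x)f(y)\,dx\,dy .
\end{gather*}
Each $u_0\in\mathcal H$ generates a unique solution $u\in C(\R;\mathcal H)$ of \eqref{eq:SP2}, which conserves $M$ and $\mathcal E$ (Appendix \ref{sec:A}). We set
\[
m(t,r)=\int_{B_r}|u(t,x)|^2\,dx .
\]

\subsection{Main result 1}
The first theorem identifies neutrality as the exact threshold for binding.

\begin{theorem}\label{thm:1}
Let $u_0\in\mathcal H$.
\begin{enumerate}
\item For every $R>0$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\big(m(t,R)-Z\big)_+\,dt=0 .
\]
\item If $M\le Z$, then $u$ is bounded in $H^1$ and $M-m(t,R)\le C(\log R)^{-1/2}$ for all $t\in\R$ and $R\ge2$.
\end{enumerate}
In particular, $\{u(t);\,t\ge0\}$ is precompact in $L^2$ if and only if $M\le Z$.
\end{theorem}

\begin{remark}
Part (2) is elementary. It shows that $Z$ cannot be lowered in part (1). Part (1) excludes standing waves, breathers and almost periodic solutions of mass larger than $Z$. Since $b$ may change sign, this holds however deep the wells created by $b$ are.
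\end{remark}

\begin{remark}
As in \cite{LL}, the bound holds in time average, and we do not prove it for all large times. We also do not prove that a charge as large as $Z$ remains bound when $M>Z$.
\end{remark}

\subsection{Main result 2}
We next ask how long an excess charge can stay. Given $\Lambda\ge1$, we say that $u$ \emph{holds the excess $q$} on $[0,T]$ if
\begin{equation}\label{eq:hold}
m(t,r)\ge Z+q-\frac{\Lambda}{r}\qquad\text{for all } r\ge1,\ 0\le t\le T .
\end{equation}
For $q\le 1$ and $r_0\ge1$, this is satisfied with $\Lambda=(Z+1)r_0$ whenever $m(t,r_0)\ge Z+q$ on $[0,T]$.

\begin{theorem}\label{thm:2}
\begin{enumerate}
\item Given $b$, $\Lambda$ and an upper bound for $M$, there is $C>0$ with the following property. If $0<q\le1$ and $u$ holds the excess $q$ on $[0,T]$, then
\[
T\le\exp\big(\exp(C/q)\big)\sup_{0\le t\le T}\norm{\nabla u(t)} .
\]
\item For every $Z>0$ there is $a_0>0$ with the following property. Let $b\ge0$ be radial and supported in $B_{a_0}$, with $\int b=Z$. Then there are $\Lambda,c,q_0>0$ such that, for each $q\in(0,q_0)$, some solution of mass $Z+2q$ holds the excess $q$ on $[0,\exp(\exp(c/q))]$ and satisfies $\norm{\nabla u(t)}\le e^{1/q}$ there.
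\end{enumerate}
\end{theorem}

\begin{remark}
The gradient grows at most logarithmically (Lemma \ref{lem:growth}). Thus the maximal lifetime $T$ of an ion with excess $q$ obeys $\log\log T\asymp1/q$.
\end{remark}

\begin{remark}
The use of time averages and of localized virial identities, in particular Lemma \ref{lem:local}, follows \cite{LL,Ta}. Exponential weights in positive commutator estimates are classical for linear problems with static coefficients \cite{Bu,FH,RT}. The last step of Section \ref{sec:rigid} is the logarithmic convexity argument of \cite{EKPV}. The new ingredients are a square-summable bound on the excursions of the charge across dyadic scales, and a moving weight whose total distortion is finite because of that bound.
\end{remark}

Section \ref{sec:pre} contains the virial estimates. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:p1} and \ref{sec:p2}. The Cauchy problem is discussed in Appendix \ref{sec:A}.

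\section{Preliminary results}\label{sec:pre}
We shall meet limits of solutions which may not belong to $\mathcal H$. We call $v$ a \emph{weak solution} if $v\in L^\infty(\R;L^2)\cap L^2_{\rm loc}(\R;H^1)$ and \eqref{eq:SP2} holds in the sense of distributions. The normalization of $V$ makes this meaningful without a logarithmic moment \cite[Appendix A]{Ma1}. Put
\[
\rho=|v|^2,\quad j=\Im(\bar v\nabla v),\quad E=-\nabla V=K*(\rho-b),\quad K(x)=\frac{x}{|x|^2}.
\]
We write $r=|x|$ and $\hat x=x/r$, and we let $j_r$, $E_r$ denote the radial components of $j$, $E$. We keep the notation $M$ and $m(t,r)$ for the total and local masses of $v$.

The H\"older and Gagliardo-Nirenberg inequalities give
\[
\norm{V}_{L^\infty(B_R)}\lesssim_R1+\norm{\nabla v}^{2/3},\qquad
\norm{E}_{L^\infty}\lesssim1+\norm{\nabla v}^{4/3}.
\]
These bounds allow us to mollify in $x$ and pass to the limit in the local conservation laws
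\begin{equation}\label{eq:cons}
\d_t\rho+\operatorname{div}j=0,\qquad
\d_tj+\operatorname{div}\Re(\nabla v\otimes\nabla\bar v)=\tfrac14\nabla\Delta\rho+\rho E .
\end{equation}
In particular the mass is conserved. If $\varphi(t,x)$ is smooth, and $\nabla\varphi$ and its derivatives are bounded locally uniformly in $t$, then
\begin{equation}\label{eq:virial}
\frac d{dt}\int\nabla\varphi\cdot j
=\int\Big(\nabla\d_t\varphi\cdot j+\nabla^2\varphi(\nabla v,\nabla\bar v)-\tfrac14\rho\,\Delta^2\varphi+\rho\,\nabla\varphi\cdot E\Big).
\end{equation}

\begin{lemma}\label{lem:growth}
If $u_0\in\mathcal H$, then $\norm{\nabla u(t)}\lesssim\log(2+|t|)$.
\end{lemma}
\begin{proof}
Since $|x-y|\le2\Jbr x\Jbr y$, conservation of energy gives
\begin{equation}\label{eq:kin}
\norm{\nabla u(t)}^2\lesssim1+\int\rho\log\Jbr x .
\end{equation}
For $t\ge0$, the function $G(t)=1+\int\rho\log((1+t)^2+|x|^2)$ dominates the right side. By \eqref{eq:cons}, $G'\lesssim(1+\norm{\nabla u})/(1+t)\lesssim G^{1/2}/(1+t)$, and we integrate. Negative times are similar.
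\end{proof}

\begin{lemma}\label{lem:local}
If $u_0\in\mathcal H$, $R\ge1$ and $I$ is a bounded interval, then
\[
\int_I\int_{B_R}|\nabla u|^2\,dx\,dt\lesssim|I|+R\sup_I\norm{\nabla u}.
\]
\end{lemma}
\begin{proof}
Use \eqref{eq:virial} with the convex function $\varphi=R^2\Jbr{x/R}$. We have $\nabla^2\varphi\ge2^{-3/2}$ on $B_R$, $|\Delta^2\varphi|\lesssim1$ and $|\nabla\varphi|\le\min(|x|,R)$. Also $|K*b|\lesssim\Jbr x^{-1}$. Finally, by convexity,
\begin{equation}\label{eq:pair}
\int\rho\,\nabla\varphi\cdot K*\rho
=\frac12\iint(\nabla\varphi(x)-\nabla\varphi(y))\cdot K(x-y)\rho(x)\rho(y)\,dx\,dy
\end{equation}
has a nonnegative integrand.
\end{proof}

The next lemma is the basic inequality of this article.

\begin{lemma}\label{lem:main}
Let $v$ be a weak solution. Let $\psi(t,r)\ge0$ and $U(t,r)$ satisfy
\[
\d_t\psi+Uw=0,\qquad w:=\d_r\psi\ge0,
\]
with $w>0$ wherever $\psi>0$. Suppose that $\psi\hat x$ and $\psi U$ are smooth in $(t,x)$. Suppose also that they, their derivatives, $(\d_rw)^2/w$ and $\psi^2(\d_rU)^2/w$ are bounded locally uniformly in $t$, the quotients being $0$ where $w=0$. Then $\mathcal V(t)=\int\psi\,(j_r-U\rho)\,dx$ satisfies
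\begin{multline}\label{eq:main}
\mathcal V'\ge\int\Big[\frac w4\,\d_r^2\log w+\frac{rw-\psi}{4r^3}+\psi E_r\\
-\psi(\d_tU+U\d_rU)-\frac{\psi^2(\d_rU)^2}{4w}\Big]\rho\,dx .
\end{multline}
\end{lemma}
\begin{proof}
Take a radial $\varphi$ with $\d_r\varphi=\psi$. The angular part of $\nabla^2\varphi$ equals $\psi/r\ge0$, and we drop it. From \eqref{eq:cons} and \eqref{eq:virial},
\begin{multline*}
\mathcal V'\ge\int\Big(w|(\d_r-iU)v|^2-\psi\,\d_rU\,(j_r-U\rho)\Big)\\
+\int\Big(\psi E_r-\psi(\d_tU+U\d_rU)-\tfrac14\Delta^2\varphi\Big)\rho .
\end{multline*}
Where $\rho>0$ we have $|(\d_r-iU)v|^2=(\d_r|v|)^2+(j_r-U\rho)^2/\rho$. Completing the square in $j_r-U\rho$ produces the last term of \eqref{eq:main}.

Let primes denote $\d_r$. Expanding $\int w\,(\d_r|v|+\frac{w'}{2w}|v|)^2\ge0$ and integrating by parts, we get
\[
\int w(\d_r|v|)^2\ge\int\Big(\frac{w''}2+\frac{w'}{2r}-\frac{w'^2}{4w}\Big)\rho .
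\]
Since $\Delta^2\varphi=w''+2w'/r-w/r^2+\psi/r^3$, the first two terms of \eqref{eq:main} follow.
\end{proof}

To bound the force term, fix $r_b\ge1$ with $\operatorname{supp}b\subset B_{r_b}$.

\begin{lemma}\label{lem:force}
Let $\psi(r)\ge0$ be bounded and nondecreasing. Let $\sigma=\sigma(r)$ be defined for $r\ge r_2$ and satisfy $r_b\le\sigma\le r/2$. Then
\begin{multline*}
\int\psi E_r\rho\ge\int_{r\ge r_2}\Big[\psi(r)\Big(\frac{m(t,\sigma)-Z}{r}-\frac{C_0\sigma}{r^2}\Big)-\frac{2M\psi(\sigma)}r\Big]\rho\\
-C_0\int_{r<r_2}\psi\rho ,
\end{multline*}
where $C_0$ depends only on $b$ and an upper bound for $M$.
\end{lemma}
\begin{proof}
In \eqref{eq:pair} with $\nabla\varphi=\psi\hat x$, keep only the pairs with $|x|\ge r_2$, $|y|\le\sigma(|x|)$ and their mirror images. For such pairs,
\[
|K(x-y)|\le\frac2r,\qquad |K(x-y)-K(x)|=\frac{|y|}{|x||x-y|}\le\frac{2\sigma}{r^2}.
\]
The second bound also gives $\hat x\cdot K*b\le Z/r+2\sigma\norm b_{L^1}/r^2$ for $r\ge r_2$. For $r<r_2$ we use $K*b\in L^\infty$.
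\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}
We deduce part (1) from a rigidity statement. Let $S_k=\{2^k\le|x|\le2^{k+1}\}$ for $k\ge0$.

\begin{proposition}\label{prop:rigid}
Let $v$ be a weak solution and put
\[
a_k=\sup_{T\ge1}\frac1{2T}\int_{-T}^T\int_{S_k}(|v|^2+|\nabla v|^2)\,dx\,dt .
\]
If
\begin{equation}\label{eq:hyp}
\sup_{T\ge1}\frac1{2T}\int_{-T}^T\norm{\nabla v}^2dt<\infty
\qquad\text{and}\qquad\sum_ka_k^2<\infty,
\end{equation}
then $\norm v^2\le Z$.
\end{proposition}

\subsection{Reduction to Proposition \ref{prop:rigid}}
Suppose that part (1) fails. Then there are $r_0,q,\theta>0$ and $T_n\to\infty$ such that
\[
G_n=\{t\in[0,T_n];\ m(t,r_0)\ge Z+q\}\quad\text{satisfies}\quad|G_n|\ge\theta T_n .
\]
Put $R_n=T_n^{1/2}$. For $t\in[-T_n,2T_n]$, let $e(t)$ and $e_k(t)$ be the integrals of $|u|^2+|\nabla u|^2$ over $B_{R_n}$ and $S_k\cap B_{R_n}$ respectively. Extend them by zero to other times. Lemmas \ref{lem:growth} and \ref{lem:local} give
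\[
\sum_k\int e_k\,dt\le\int e\,dt\lesssim T_n .
\]

Let $e^*$ and $e_k^*$ be the Hardy-Littlewood maximal functions in $t$. The weak type $(1,1)$ inequality yields $|\{e^*>A\}|\lesssim T_n/A$, and also
\[
\sum_k\int\min(e_k^*,1)^2dt=\sum_k\int_0^12s\,|\{e_k^*>s\}|\,ds\lesssim\sum_k\int e_k\,dt\lesssim T_n .
\]
Hence, for a large $A$ independent of $n$, there is $t_n\in G_n$ at which $e^*\le A$ and $\sum_k\min(e_k^*,1)^2\le A$. Since $e_k^*\le e^*$, we obtain
\begin{equation}\label{eq:select}
e^*(t_n)\le A,\qquad\sum_ke_k^*(t_n)^2\le A^3 .
\end{equation}

Put $u_n(t)=u(t_n+t)$, with potential $V_n$. By \eqref{eq:select}, $u_n$ is bounded in $L^2_{\rm loc}(\R;H^1_{\rm loc})$. For $|x|\le R\le R'/2$, the region $|y|\ge R'$ contributes $O(R/R')$ to $V_n(t,x)$. The remaining region is controlled by $\norm{u_n}_{L^3(B_{R'})}^2$. So $\d_tu_n$ is bounded in $L^1_{\rm loc}(\R;H^{-1}_{\rm loc})$.

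By the Aubin-Lions-Simon lemma \cite{Si}, a subsequence converges to some $v$ in $L^2_{\rm loc}(\R;L^3_{\rm loc})$. The same splitting shows that $V_n$ converges in $L^1_{\rm loc}(\R;L^\infty_{\rm loc})$ to the potential generated by $|v|^2-b$. By \eqref{eq:select} and lower semicontinuity, $v$ is a weak solution satisfying \eqref{eq:hyp}.

Finally take $\chi\in C_0^\infty$ with $\one_{B_{r_0}}\le\chi\le1$. By \eqref{eq:cons} and \eqref{eq:select},
\[
\int\chi|u_n(t)|^2\ge Z+q-C|t|^{1/2}\qquad(|t|\le1).
\]
Since the mass of $v$ is constant, it is at least $Z+q$. This contradicts Proposition \ref{prop:rigid}.

\subsection{Proof of Proposition \ref{prop:rigid}}\label{sec:rigid}
Suppose that $q:=\norm v^2-Z>0$. We show that $v(t)$ has compact support, and then that this is impossible. We call a positive function $F$ a \emph{symbol} if $|s^nF^{(n)}(s)|\lesssim F(s)$ for $n\le3$. We shall use the symbol
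\[
g(z)=(z^{1/4}+z^{-1/4})^{-1}.
\]

\smallbreak
\noindent{\bf Step 1. A radius containing the bulk of the mass.}
Testing the continuity equation with a cutoff function which varies only on $S_k$, we get
\begin{equation}\label{eq:flux}
\int_{|x|\ge2^{k+1}}\rho(t)\le\int_{|x|\ge2^k}\rho(0)+C2^{-k}a_k(1+|t|).
\end{equation}
Choose a positive sequence $(\alpha_k)\in\ell^2$ with $a_k=o(\alpha_k)$ and $2^{-1/2}\le\alpha_{k+1}/\alpha_k\le2^{1/2}$. To do so, enlarge $(a_k)$ within $\ell^2$ and convolve with $2^{-|k|/2}$. The times $\tau_k=2^k/\alpha_k$ increase geometrically. Put
\[
\eta(s)=N\sum_k\alpha_k\,g(s/\tau_k),\qquad\ell(s)=s\,\eta(s)\qquad(s\ge1).
\]
Then $\eta$ is a symbol with absolute constants, and
\begin{equation}\label{eq:eta}
\eta(s)\gtrsim s^{-1/4},\qquad\lim_{s\to\infty}\eta(s)=0,\qquad\int_1^\infty\eta(s)^2\frac{ds}s<\infty .
\end{equation}
The last bound follows from Young's inequality for sequences.

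Fix $\delta\in(0,1/2)$ with $C_0\delta\le q/8$. If $\tau_{k-1}\le s\le\tau_k$, then $\ell(s)\gtrsim N2^k$. We fix $N$ so large that $\delta\ell(s)\ge2^{k+1}$. By \eqref{eq:flux},
\begin{equation}\label{eq:tail}
\sup_{|t|\le s}\int_{|x|\ge\delta\ell(s)}\rho(t)\longrightarrow0\qquad(s\to\infty).
\end{equation}

From now on $s=(t^2+S^2)^{1/2}$ with a large constant $S$, and $\eta$, $\ell$ are evaluated at $s$. For large $S$ we have $\delta\ell\ge r_b$ and $m(t,\delta\ell)\ge Z+7q/8$ for all $t$. Lemma \ref{lem:force} with $\sigma=\delta\ell$ and $r_2=\ell$ gives
\begin{equation}\label{eq:force}
\int\psi E_r\rho\ge\frac{3q}4\int\frac\psi r\rho
\end{equation}
for every bounded nondecreasing $\psi$ which vanishes for $r\le\ell$.

\smallbreak
\noindent{\bf Step 2. The flow.}
We push the level sets of the weight beyond the radius $\ell$, with an acceleration smaller than $q/r$.

Let $h$ be smooth, concave and nondecreasing on $(0,\infty)$, equal to $1+\sqrt z$ for $z\le1$ and constant for $z\ge4$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small $\eps>0$, put $Y(s)=\eps s/\eta(s)$ and
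\[
X(t,y)=y+\ell\,h(y/\ell)\,\chi(y/Y),\qquad J=\d_yX\qquad(y>0).
\]
The ratio $\ell/Y=\eta^2/\eps$ is as small as we wish if $S$ is large. There are three regions.
\begin{itemize}
\item If $y\le4\ell$, then $X\asymp\ell$ and $J=1+h'(y/\ell)\asymp(\ell/y)^{1/2}$. Moreover $\d_yJ\le0$ and $|\d_tJ|\lesssim J/s$.
\item If $Y\le y\le2Y$, then $X\asymp y$ and $J\asymp1$. Moreover $|\d_yJ|\lesssim\eta^2/(\eps y)$ and $|\d_tJ|\lesssim\eta^2/(\eps s)$.
\item Elsewhere $X\asymp y$ and $J=1$.
\end{itemize}
In all cases $J$ is a symbol in $y$, uniformly in $t$, and
\begin{equation}\label{eq:J}
X\ge\ell,\qquad J^3\gtrsim X/y,\qquad|\d_tX|\lesssim\eta .
\end{equation}
Furthermore $|\d_t^2X|\lesssim\ell/s^2$, and $\d_t^2X=0$ for $y\ge2Y$. Since $\ell Y/s^2=\eps$, we can fix $\eps$ so that
\begin{equation}\label{eq:acc}
|\d_t^2X|\le\frac q{16X}.
\end{equation}

We measure the distortion caused by the flow by the symbol
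\[
\beta(y)=N_1\int_S^\infty\eta(s')^2\Big[g\Big(\frac y{\ell(s')}\Big)+g\Big(\frac y{Y(s')}\Big)\Big]\frac{ds'}{s'} .
\]
Restricting the integral to $[s,2s]$, we get
\[
\beta(y)\gtrsim N_1\eta^2\big[g(y/\ell)+g(y/Y)\big]\qquad\text{for every } t .
\]
The quantity $yXJ(\d_tJ/J)^2$ is $O(\eta^2(y/\ell)^{1/2})$ in the first region and $O(\eta^2)$ in the second. It vanishes in the third. Hence we can fix $N_1$, independently of $S$, so that
\begin{equation}\label{eq:beta}
\d_y\log J\le\frac\beta y,\qquad yXJ\Big(\frac{\d_tJ}J\Big)^2\le\frac q4\beta .
\end{equation}
By the last bound in \eqref{eq:eta}, we can then fix $S$ so large that
\begin{equation}\label{eq:beta2}
\beta\le1,\qquad\int_0^\infty\beta(y)\frac{dy}y\le\frac12 .
\end{equation}
This is the point where square summability is needed. Note also that $y\beta(y)\to\infty$ as $y\to\infty$.

\smallbreak
\noindent{\bf Step 3. The weight.}
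Let $A$ and $L$ be large constants, and let $\tau\ge1$ be a parameter which will tend to infinity. For $y\ge L$, define $f$ and $B$ by
\[
yf'=-\frac{2f}{1+Af^2},\quad f(L)=\tau,\qquad
B(y)=\exp\Big(2\int_L^y\beta(y')\frac{dy'}{y'}\Big)\in[1,e],
\]
and put
\[
p=Bf+\beta/y .
\]
The functions $f$ and $p$ are symbols, uniformly in $A$, $L$ and $\tau$. We have $f\ge\tau(L/y)^2$. Since $f$ decreases to $0$, we also have $f=O(y^{-2})$ at infinity. Hence $p$ is integrable.

Let $\zeta$ be smooth and nondecreasing, with $\zeta(z)=0$ for $z\le0$, $\zeta(z)=e^{-1/z}$ for small $z>0$, and $\zeta(z)=1$ for $z\ge1$. Set
\[
\Psi(y)=\zeta(y-L)\exp\int_L^yp,\qquad\psi(t,X(t,y))=\Psi(y),\qquad U(t,X(t,y))=\d_tX ,
\]
with $\psi=0$ for $r\le X(t,L)$. Then $\psi$ is bounded, Lemma \ref{lem:main} applies, and
\[
w=\Psi'/J,\qquad\d_tU+U\d_rU=\d_t^2X,\qquad\d_rU=\d_tJ/J .
\]

We estimate the terms of \eqref{eq:main}. Since $\Psi'/\Psi\ge\beta/y$, the bounds \eqref{eq:acc} and \eqref{eq:beta} give, for large $L$,
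\begin{equation}\label{eq:three}
\frac{\psi}{4r^3}+\psi\,|\d_tU+U\d_rU|+\frac{\psi^2(\d_rU)^2}{4w}\le\frac{3q}{16}\,\frac\psi r .
\end{equation}

For $y\ge L+1$ we have $w=p\Psi/J$, so that $\d_y\log w=p+p'/p-\d_y\log J$. By the symbol bounds and \eqref{eq:beta},
\begin{align*}
J^2\d_r^2\log w&=\d_y^2\log w-(\d_y\log J)\,\d_y\log w\\
&\ge p'-\frac\beta yp-\frac C{y^2}\ \ge\ \frac\beta yBf-\frac{C'}{y^2}+Bf' .
\end{align*}
We multiply this by $p$.
\begin{itemize}
\item Where $f\ge1$, the sum of the first two terms on the right is nonnegative for large $L$, because $y\beta\to\infty$.
\item Where $f\le1$, we have $p\le e+1$, so that $pC'/y^2\lesssim1/(Ly)$.
\item Everywhere $f|f'|\le2/(Ay)$ and $|f'|\le1/y$, so that $pB|f'|\lesssim(A^{-1}+L^{-1})/y$.
\end{itemize}
Using $J^3\gtrsim X/y$, we can therefore fix $A$ and $L$, independently of $\tau$, so that
\begin{equation}\label{eq:quantum}
\frac w4\,\d_r^2\log w\ge-C\Big(\frac1A+\frac1L\Big)\frac{\Psi}{J^3y}\ge-\frac q{16}\,\frac\psi r\qquad(y\ge L+1).
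\end{equation}

For $L<y<L+1$ and large $\tau$ we have $1\le p\lesssim\tau$. Also $\zeta''^2/(\zeta'+\zeta)$ is bounded, and $J\gtrsim\ell^{1/2}\gtrsim s^{3/8}$ on this interval. Direct differentiation then gives
\begin{equation}\label{eq:edge}
|w\,\d_r^2\log w|\le C\tau^C\,\Psi(L+1)\,s^{-9/8},
\end{equation}
with $C$ independent of $\tau$ and $t$.

Inserting \eqref{eq:force} and \eqref{eq:three}--\eqref{eq:edge} into \eqref{eq:main}, we obtain
\[
\mathcal V'(t)\ge\frac q2\int\frac\psi r\rho\,dx-C\tau^C\,\Psi(L+1)\,s^{-9/8}.
\]
On the other hand,
\[
|\mathcal V(t)|\lesssim\Psi(\infty)\,(1+\norm{\nabla v(t)})\,\norm{v(t)}_{L^2(|x|\ge\ell)} .
\]
By \eqref{eq:hyp} and \eqref{eq:tail}, $\mathcal V$ tends to zero along some sequences $t\to\pm\infty$. Therefore
\[
\int_\R\int_{\R^2}\frac\psi r\rho\,dx\,dt\le C\tau^C\,\Psi(L+1).
\]
For $y\ge L+2$ we have $\Psi(y)\ge e^{c\tau}\Psi(L+1)$. The flow $X$ and the constant $L$ do not depend on $\tau$. Letting $\tau\to\infty$, we conclude that $v(t,x)=0$ for $|x|\ge X(t,L+2)$.

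\smallbreak
\noindent{\bf Step 4. Unique continuation.}
By Step 3, $v(t)$ is supported in a fixed ball $B_R$ for $|t|\le1$. Put
\[
G=e^{\tau|x|^2/2}v,\qquad F(t)=\norm{G(t)}^2,\qquad\mathsf A=-i(x\cdot\nabla+1).
\]
The continuity equation and \eqref{eq:virial} with $\varphi=e^{\tau|x|^2}$ give $F'=2\tau\Jbr{G,\mathsf AG}$ and
\[
F''=4\tau^2\norm{\mathsf AG}^2+2\tau\Big(\norm{\nabla G}^2+\tau^2\norm{xG}^2+\int x\cdot E\,|G|^2\Big).
\]
Now $F'^2\le4\tau^2F\norm{\mathsf AG}^2$, and $\norm{\nabla G}^2+\tau^2\norm{xG}^2\ge2\tau F$. Hence
\[
(\log F)''\ge4\tau^2-2\tau R\norm{E(t)}_{L^\infty},
\]
and so
\[
\log F(1)+\log F(-1)-2\log F(0)\ge4\tau^2-C\tau .
\]
Since $0<\norm v^2\le F\le e^{\tau R^2}\norm v^2$, the left side is at most $2\tau R^2$. This is absurd for large $\tau$. Proposition \ref{prop:rigid} and part (1) of Theorem \ref{thm:1} are proved. \qed

\subsection{The case $M\le Z$}
We may assume $Z>0$. The function $f=\rho-(M/Z)b$ has mean zero, so $D(f)=(2\pi)^{-1}\norm{K*f}^2\ge0$. Expanding $D$, we find
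\[
D(\rho-b)=D(f)+2(1-M/Z)\int\rho\,(\log|\cdot|*b)+\text{const}.
\]
Since $\log|\cdot|*b\ge Z\log\Jbr x-C$, conservation of energy bounds both $\norm{\nabla u}$ and $D(f)$.

For large $R$, let $\vartheta$ be the logarithmic cutoff which equals $0$ on $B_{r_b}$ and $1$ outside $B_R$. Then
\[
\int\vartheta\rho=\int(\vartheta-1)f\lesssim\norm{\nabla\vartheta}\,D(f)^{1/2}\lesssim(\log R)^{-1/2}.
\]
This proves part (2), and precompactness follows from the Rellich theorem. Conversely, a precompact orbit has uniformly small tails, so part (1) forces $M\le Z$. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}
\subsection{Upper bound}
Under \eqref{eq:hold} there are no excursions, and a static weight suffices. We use Lemma \ref{lem:main} with $U=0$ and $\psi(r)=\int_0^rw$, where
\[
w(0)=1,\quad w'(0)=0,\qquad(\log w)''=A\Jbr r^{-3/2}-\frac q{6A}\Jbr r^{-1}.
\]
Put $r_2=\max(4,r_b^2)$ and $r_1=C_1q^{-2}$. We choose first $C_1$ and then $A$ large, both independently of $q$.

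If $A$ is large in terms of $C_1$, then $(\log w)''\ge\frac A2\Jbr r^{-3/2}$ on $[0,r_1]$. Thus $w$ increases on $[0,r_1]$, and $(\log w)'\ge A/4$ on $[1,r_1]$. It follows that on $[0,r_1]$
\[
\psi\le rw,\qquad\psi\le2w,\qquad\psi(r)/r\ \text{is nondecreasing}.
\]
Moreover $(\log w)'\le3A$ everywhere, so that $\psi\ge w/(6A)$ for $r\ge1$.

Apply Lemma \ref{lem:force} with $\sigma=\min(r,r_1)^{1/2}$. We have $\psi(\sigma)\le\psi(r)/\sigma$, and $m(t,\sigma)-Z\ge q-\Lambda/\sigma$ by \eqref{eq:hold}. Hence, for large $C_1$,
\[
\int\psi E_r\rho\ge-C\int_{r\le r_1}\psi\Jbr r^{-3/2}\rho+\frac{3q}4\int_{r>r_1}\frac\psi r\rho ,
\]
where $C$ does not depend on $A$.

For $r>r_1$, the first two terms of \eqref{eq:main} are each at least $-q\psi/(4r)$, so the total contribution of this region is nonnegative. For $r\le r_1$, the total contribution is at least $(A/8-2C)w\Jbr r^{-3/2}\rho$, which exceeds $\Jbr r^{-3/2}\rho$ for large $A$. Since $m(t,r_1)\ge q/2$ by \eqref{eq:hold}, we obtain
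\[
\mathcal V'\gtrsim q^4\quad\text{on }[0,T].
\]

It remains to bound $\psi(\infty)$. We have $(\log w)'\le3A-\frac q{6A}\log r$ for $r\ge1$. This is at most $-1$ for $r\ge r_*=e^{C_2/q}$, where $C_2=6A(3A+1)$. So $\psi(\infty)\le(r_*+1)e^{3Ar_*}$. Since $|\mathcal V|\le\psi(\infty)M^{1/2}\norm{\nabla u}$, part (1) follows. \qed

\subsection{Lower bound}
Let $b\ge0$ be radial and supported in $B_{a_0}$, where $a_0\le1$ will be chosen below. Put
\[
M=Z+2q,\qquad R=e^{c_0/q},\qquad z(r)=\int_{B_r}b,
\]
with $c_0\le1$ to be chosen and $q$ small. No constant below depends on $q$.

\smallbreak
\noindent{\bf Step 1. A metastable state.}
Let $\phi$ minimize $\mathcal E$ among radial functions in $H^1_0(B_R)$ of mass $M$, and put $n(r)=\int_{B_r}|\phi|^2$. By Newton's theorem, this amounts to minimizing
\[
\frac12\norm{\nabla\phi}^2+\frac12\int_0^1(n^2-2nz)\frac{dr}r+\frac12\int_1^R(n-Z)^2\frac{dr}r .
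\]
The Gagliardo-Nirenberg inequality gives $n(r)\lesssim r\norm{\nabla\phi}$. So a minimizer exists, and we may take it positive in $B_R$. Comparison with a fixed profile supported in $B_1$ bounds $\norm{\nabla\phi}$ in terms of $Z$ alone. Thus $n(r)\le C_Zr$.

The function $\phi$ is the Dirichlet ground state in $B_R$ of
\[
H=-\tfrac12\Delta+V_0,\qquad V_0(r)=\int_r^R(n-z)\frac{dr'}{r'} .
\]
Let $\mu$ be its eigenvalue. We regard $V_0$ as a function on $\R^2$, so that $V_0=-2q\log(r/R)$ for $r\ge R$.

Put $r_3=\min(1,Z/(2C_Z))$ and $a_0=r_3/4$. Then $n-z\le2q$ for $r\ge a_0$, and $n-z\le-Z/2$ on $[a_0,r_3]$. Also $\int_0^{a_0}n\,dr/r\le Z/8$. It follows that
\[
V_0\le2q\log(R/r_3)-\tfrac Z2(\log2)\,\one_{B_{r_3/2}}\qquad\text{in }B_R .
\]
In two dimensions every attractive well has a bound state. So there is $\gamma=\gamma(Z)\in(0,1)$ and a compactly supported function whose Rayleigh quotient for $-\frac12\Delta-\frac Z2(\log2)\one_{B_{r_3/2}}$ is at most $-9\gamma$. Taking $c_0=\gamma/4$, we get, for small $q$,
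\[
\mu\le-8\gamma .
\]

On $[a_0,R]$ we have $V_0'=(Z-n)/r$. So $V_0$ first increases and then decreases to $V_0(R)=0$. Hence $\{r\in[a_0,R];\,V_0(r)\ge-4\gamma\}$ is an interval $[r_4,R]$, on which $V_0-\mu\ge4\gamma$. Agmon's estimate \cite{Ag} gives $M-n(r)\lesssim e^{-c(r-r_4)}$ for $r\ge r_4$. If $r_4>a_0$, then
\[
4\gamma=\int_{r_4}^R(Z-n)\frac{dr}r\le\int_{r_4}^R(M-n)\frac{dr}r\lesssim\frac1{r_4}.
\]
Therefore $r_4\lesssim1$ and
\begin{equation}\label{eq:decay}
M-n(r)\lesssim e^{-cr}.
\end{equation}

The same estimate applies to the Dirichlet ground state of $H-\gamma\one_{r\ge R/4}$. Using that function as a trial state for $H$, we see that its eigenvalue is at least $\mu-Ce^{-cR}$. In other words,
\begin{equation}\label{eq:inner}
\Jbr{G,(H-\mu)G}\ge\gamma\norm G_{L^2(r\ge R/4)}^2-Ce^{-cR}\norm G^2\qquad(G\in H^1_0(B_R)).
\end{equation}

\smallbreak
\noindent{\bf Step 2. The states of low energy beyond the barrier.}
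Put $L=e^R$. Define
\[
\widetilde V=\begin{cases}\max(V_0,-4\gamma),&r\le R,\\ V_0,&R\le r\le L,\\ V_0(L),&r\ge L.\end{cases}
\]
Then $\widetilde V\ge-R$. Let $\widetilde H=-\frac12\Delta+\widetilde V$, and let $\Pi=\one_{(-\infty,-6\gamma]}(\widetilde H)$. We claim that
\begin{equation}\label{eq:Pi}
\norm{\one_{B_{R/2}}\Pi}_{L^2\to L^2}\lesssim e^{-cR}.
\end{equation}

Write $\widetilde H=H_1-W$, where $H_1=-\frac12\Delta+\max(\widetilde V,-4\gamma)$. Here $0\le W\le R$, and $W$ is supported in $r\ge R$. Since $H_1\Pi-\Pi\widetilde H=W\Pi$, we have
\[
\Pi=\int_0^\infty e^{-sH_1}W\,\Pi e^{s\widetilde H}\,ds .
\]
The kernel of $e^{-sH_1}$ is at most $e^{4\gamma s}$ times that of $e^{s\Delta/2}$, and $\|\Pi e^{s\widetilde H}\|\le e^{-6\gamma s}$. So the left side of \eqref{eq:Pi} is at most $R\int_0^\infty e^{-2\gamma s-R^2/(8s)}\,ds$, which proves the claim.

\smallbreak
\noindent{\bf Step 3. Stability.}
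Let $u$ be the solution whose datum is $\phi$, extended by zero. It is radial, by uniqueness. Put
\[
\nu(t,r)=m(t,r)-n(r),\qquad V_1(t,r)=\int_r^\infty\nu\,\frac{dr'}{r'} .
\]
After multiplication by a time-dependent phase, $i\d_tu=(H+V_1)u$. Conservation of mass and energy gives
\begin{equation}\label{eq:energy}
\Jbr{u,(H-\mu)u}+\frac12\int_0^\infty\nu^2\frac{dr}r=0 .
\end{equation}

The energy of $\phi$ is bounded uniformly in $q$. By \eqref{eq:kin} and Jensen's inequality, $\norm{\nabla u}^2\lesssim\log(2+\int\Jbr x\rho)$. Also $\int\Jbr x\rho\lesssim1+\int_0^t\norm{\nabla u}$. Hence, for $0\le t\le e^{R/4}$,
\begin{equation}\label{eq:crude}
\norm{\nabla u}^2\lesssim R,\qquad\int_{r\ge L}\big(1+\log^2(r/L)\big)\rho\lesssim e^{-R/2}.
\end{equation}

Let $\Theta(t)=\norm{\Pi u(t)}$. Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $r\le R/4$, $\chi_2=1$ for $r\ge R/2$, and $|\nabla\chi_i|\lesssim1/R$. The localization formula gives
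\[
\Jbr{u,(H-\mu)u}\ge\sum_{i=1,2}\Jbr{\chi_iu,(H-\mu)\chi_iu}-CR^{-2}\norm u^2_{L^2(r\ge R/4)} .
\]
For $i=1$ we use \eqref{eq:inner}. For $i=2$ we replace $H$ by $\widetilde H$, at a cost $O(e^{-R/2})$ by \eqref{eq:crude}. We then use $\widetilde H-\mu\ge2\gamma-2R\,\Pi$, together with $\norm{\Pi\chi_2u}\le\Theta+Ce^{-cR}$, which follows from \eqref{eq:Pi}. By \eqref{eq:energy} we arrive at
\begin{equation}\label{eq:coercive}
\norm u^2_{L^2(r\ge R/4)}+\int_0^\infty\nu^2\frac{dr}r\lesssim R\,\Theta^2+e^{-cR}.
\end{equation}

Next split $\int_0^\infty|\nu|\,dr/r$ at $1/L$ and $L$. On the first part use $|\nu|\lesssim rR^{1/2}$. On the second use the Cauchy-Schwarz inequality and \eqref{eq:coercive}. On the third use \eqref{eq:crude}. This gives
\[
\norm{V_1}_{L^\infty}\lesssim R\,\Theta+e^{-cR}.
\]

The difference $V_0-\widetilde V$ is bounded on $B_{r_4}$ and vanishes for $r_4\le r\le L$. Since $\Pi$ commutes with $\widetilde H$, the bounds \eqref{eq:Pi}, \eqref{eq:crude} and \eqref{eq:coercive} yield
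\begin{align*}
|\Theta'|&\le\|\Pi(V_0-\widetilde V+V_1)u\|\\
&\lesssim e^{-cR}(1+\norm{V_1}_{L^\infty})+\norm{V_1}_{L^\infty}\norm u_{L^2(r\ge R/4)}
\lesssim R^2\Theta^2+e^{-c_1R}
\end{align*}
for some $c_1\in(0,1)$. After decreasing $c_1$, we also have $\Theta(0)\lesssim e^{-c_1R}$, by \eqref{eq:decay} and \eqref{eq:Pi}. A continuity argument shows that, for small $q$,
\[
\Theta(t)\le e^{-c_1R/2}\qquad\text{for }0\le t\le e^{c_1R/4}.
\]

On this interval, \eqref{eq:coercive} shows that each $[r/2,r]$ contains a point where $|\nu|\lesssim e^{-cR}$. Since $m$ and $n$ are nondecreasing in $r$, \eqref{eq:decay} gives
\[
m(t,r)\ge n(r/2)-Ce^{-cR}\ge Z+q-\Lambda/r\qquad(r\ge1)
\]
for a fixed $\Lambda$ and small $q$. Finally, $R=e^{c_0/q}$. Hence $e^{c_1R/4}\ge\exp(\exp(c_0/2q))$ and $\norm{\nabla u}\lesssim R^{1/2}$, which is at most $e^{1/q}$ for small $q$. This proves part (2). \qed

\appendix
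\section{The Cauchy problem with a background}\label{sec:A}
For $b=0$ the following proposition is due to Masaki \cite{Ma2}. We recall his argument in order to include the background.

\begin{proposition}
For $u_0\in\mathcal H$, the system \eqref{eq:SP2} has a unique solution $u\in C(\R;\mathcal H)$. Its mass and energy are conserved.
\end{proposition}
\begin{proof}
Up to a time-dependent phase of $u$, we may replace $V$ by
\[
-\log|\cdot|*(|u|^2-b)=-(M-Z)\log\Jbr x+W_b+W[u],
\]
where
\[
W_b=\log|\cdot|*b-Z\log\Jbr x,\qquad W[u](x)=-\int\log\frac{|x-y|}{\Jbr x}\,|u(y)|^2dy .
\]
The function $W_b$ is bounded and Lipschitz. Moreover
\[
\Big|\log\frac{|x-y|}{\Jbr x}\Big|\lesssim1+\log\Jbr y+\log_+\frac1{|x-y|}.
\]
So $W[u]$ is a bounded quadratic map from $\mathcal H$ to $W^{1,\infty}$, and $u\mapsto(W_b+W[u])u$ is locally Lipschitz on $\mathcal H$.

The operator $-\frac12\Delta-(M-Z)\log\Jbr x$ is essentially self-adjoint. Its unitary group acts continuously on $\mathcal H$, because $\nabla\log\Jbr x$ is bounded. The contraction principle, with $M$ fixed by the datum, therefore gives a unique local solution. The potential is real, so the mass stays equal to $M$ and the solution satisfies the original equation. Conservation of energy follows by the usual regularization \cite[Chapter 3]{Ca}. The proof of Lemma \ref{lem:growth} bounds the $\mathcal H$ norm on bounded time intervals, so the solution is global.
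\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{AN} A. Arnold and F. Nier, \emph{The two-dimensional Wigner-Poisson problem for an electron gas in the charge neutral case}, Math. Methods Appl. Sci. \textbf{20} (1997).
\bibitem{BL} R. Benguria and E. H. Lieb, \emph{Proof of the stability of highly negative ions in the absence of the Pauli principle}, Phys. Rev. Lett. \textbf{50} (1983).
\bibitem{Bu} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998).
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
\bibitem{DR} J. Dolbeault and G. Rein, \emph{Time-dependent rescalings and Lyapunov functionals for the Vlasov-Poisson and Euler-Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics}, Math. Models Methods Appl. Sci. \textbf{11} (2001).
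\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. \textbf{10} (2008).
\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982).
\bibitem{JW} A. J\"ungel and S. Wang, \emph{Convergence of nonlinear Schr\"odinger-Poisson systems to the compressible Euler equations}, Comm. Partial Differential Equations \textbf{28} (2003).
\bibitem{LL} E. Lenzmann and M. Lewin, \emph{Dynamical ionization bounds for atoms}, Anal. PDE \textbf{6} (2013).
\bibitem{Li} E. H. Lieb, \emph{Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A \textbf{29} (1984).
\bibitem{Ma1} S. Masaki, \emph{Local existence and WKB approximation of solutions to Schr\"odinger-Poisson system in the two-dimensional whole space}, Comm. Partial Differential Equations \textbf{35} (2010).
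\bibitem{Ma2} S. Masaki, \emph{Energy solution to a Schr\"odinger-Poisson system in the two-dimensional whole space}, SIAM J. Math. Anal. \textbf{43} (2011).
\bibitem{RT} I. Rodnianski and T. Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015).
\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. \textbf{146} (1987).
\bibitem{Ta} T. Tao, \emph{A global compact attractor for high-dimensional defocusing non-linear Schr\"odinger equations with potential}, Dyn. Partial Differ. Equ. \textbf{5} (2008).
\bibitem{Zh} P. Zhang, \emph{Wigner measure and the semiclassical limit of Schr\"odinger-Poisson equations}, SIAM J. Math. Anal. \textbf{34} (2002).
\end{thebibliography}

\end{document}
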